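\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\smallskip}

\title{Failure of unique continuation and approximate controllability for heat equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heat equations with memory are known to be approximately controllable when the variables can be separated. This paper answers, in the negative, the question of whether this remains true for general coefficients. For every nonzero analytic memory kernel, acting on the solution or on its Laplacian, we construct an arbitrarily small, real, smooth potential for which the equation has a nonzero smooth solution supported in a prescribed ball. The result holds in every dimension and on every bounded time interval. It covers the linear FitzHugh--Nagumo, Coleman--Gurtin and Jeffreys models.

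The same failure occurs without any potential if the convolution kernel depends on the space variable. Such a kernel can be $O(\exp(-t^{-\beta}))$ for all $\beta<1$. This range is optimal: we prove unique continuation for all kernels that are $O(\exp(-c/t))$ for some $c>0$. The counterexamples rest on the fact that memory keeps the singularities of the initial datum at their original position.
\end{abstract}

\section{Introduction}

\subsection{Equations under study}
Fix $n\ge1$, $T>0$ and a bounded domain $\Omega\subset\R^n$. Our main object is the equation
\begin{equation}\label{eq1}
\partial_ty-\Delta y+\int_0^tM(t-s)(-\Delta)^\nu y(s,x)\,ds+V(t,x)y=0,
\end{equation}
where $\nu\in\{0,1\}$, and the kernel $M$ and the potential $V$ are real-valued. For $\nu=0$ and an exponential kernel, \eqref{eq1} is the linear FitzHugh--Nagumo equation. For $\nu=1$, it is the Coleman--Gurtin model of heat conduction. We also consider kernels that vary in space:
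\begin{equation}\label{eq2}
\partial_ty-\Delta y+\int_0^tN(t,s,x)y(s,x)\,ds+V(t,x)y=0.
\end{equation}
For a nonempty open set $\omega\subset\Omega$, the \emph{unique continuation property} is the following statement.
\begin{itemize}
\item[(UC)] A solution in $(0,T)\times\Omega$ with zero Dirichlet data that vanishes in $(0,T)\times\omega$ vanishes identically.
\end{itemize}
By duality, (UC) amounts to the approximate controllability of the adjoint equation with controls acting in $\omega$.

\subsection{History, motivation and aim}
Without memory, (UC) holds for every bounded potential, and the heat equation is even null controllable \cite{FI}. With memory, null controllability generally fails, as shown by Guerrero and Imanuvilov \cite{GI} and by Halanay and Pandolfi \cite{HP}. It can be recovered by moving the control region \cite{CZZ,WZZ2}.

Approximate controllability has appeared to be more robust. Barbu and Iannelli \cite{BI} proved it for a class of convolution kernels. Halanay and Pandolfi \cite{HP} proved it for the Coleman--Gurtin model with a $C^1$ kernel and a constant potential. Doubova and Fern\'andez-Cara \cite{DF} treated linear Jeffreys fluids. In these works the memory acts only in time, and the remaining coefficients do not depend on time.

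Three considerations motivate the present work.
\begin{itemize}
\item[(m1)] Linearization along a trajectory produces potentials depending on $(t,x)$. The fixed point approach to semilinear controllability \cite{FPZ} therefore asks for (UC) with every bounded potential. To our knowledge, it has remained open whether this holds in the presence of memory, even for $M\equiv1$. For the FitzHugh--Nagumo equation, see the open control questions at the end of \cite{BFMR}. The same question arises for general kernels depending on $x$.

\item[(m2)] The usual tool, a Carleman estimate, does not apply. Its weight must degenerate at $t=0$, because the initial datum is unknown. The memory term involves the solution near $t=0$, so it cannot be absorbed. One would like to know whether this obstacle is only technical.

\item[(m3)] Wang, Yu and Zhang \cite{WYZ} studied the heat equation with a time delay, that is, with a Dirac kernel. They expanded the flow in powers of the delay term. From the expansion they read off that an initial singularity reappears at the same point of space, having gained only finitely many derivatives. Their method originates in the work of Wang, Zhang and Zuazua \cite{WZZ1} on analytic kernels. This effect suggests that a concentrated datum stays much larger at its own position than the tails which it sends elsewhere.
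\end{itemize}

Our aims are the following.
\begin{itemize}
\item[(p1)] We use the effect in (m3) to disprove (UC) for \eqref{eq1} and \eqref{eq2}, with smooth real coefficients.
\item[(p2)] We determine how flat at $t=0$, on the scale $\exp(-t^{-\beta})$, the kernel in \eqref{eq2} must be in order to guarantee (UC).
\end{itemize}

\subsection{Notation and concepts}
We write $\N=\{0,1,\dots\}$, $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$, and $f^{*j}$ for the convolution of $j$ copies of $f$. We set
\[
Ly:=\partial_ty-\Delta y+M*(-\Delta)^\nu y .
\]
The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. The surface measure of $\partial B_r$ is $\sigma_r$; for $n=1$ it is the counting measure. The operator $f(-\Delta)$ is the Fourier multiplier on $\R^n$ with symbol $f(|\xi|^2)$.

For $k\ge1$, define
\[
\e_k:=\exp(-e^{\sqrt k}),\qquad a_k:=\e_1\e_2\cdots\e_k,\qquad
A_k:=\Big\{1-\frac1k\le|x|<1-\frac1{k+1}\Big\}.
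\]
Let $c_k$ be the middle radius of $A_k$ and $d_k=\frac1{2k(k+1)}$ its half-width. We have
\begin{equation}\label{scales}
\e_k^2\le\e_{k+1}\le\e_k,\qquad \frac{a_{k\pm1}}{a_k}\le\e_k^{-1},\qquad a_k=O(\e_k^j)\ \text{ for every }j.
\end{equation}
The last relation holds because $\log\e_{k-i}/\log\e_k\to1$ for each fixed $i$. The following terms are borrowed from Colombeau's theory of generalized functions.

\begin{definition}
Let $f_k$ be smooth functions, considered on sets $D_k$ and defined for all large $k$. The sequence is \emph{moderate} if, for each derivative $\partial^\alpha$, there is $j$ with $\sup_{D_k}|\partial^\alpha f_k|=O(\e_k^{-j})$. It is \emph{negligible} if $\sup_{D_k}|\partial^\alpha f_k|=O(\e_k^{j})$ for all $\alpha$ and all $j$.
\end{definition}

For functions of $(t,x)$, time derivatives are included, and $t$ ranges over $[0,T]$. The product of a moderate and a negligible sequence is negligible.

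\subsection{Plan of the paper}
The results are stated in Section \ref{s2}. Section \ref{s3} studies functions concentrated near a sphere. Section \ref{s4} expands the flow of $L$ and shows that such functions persist under it. The main results are proved in Section \ref{s5}. Section \ref{s6} records two known Carleman estimates.

\section{Main results}\label{s2}

Our first theorem concerns a given kernel and a small potential.

\begin{theorem}\label{T1}
Let $\nu\in\{0,1\}$, and assume one of the following:
\begin{enumerate}
\item[$(a)$] $M$ is real analytic on $[0,T]$ and $M\not\equiv0$;
\item[$(b)$] $\nu=0$, and $M\in C^\infty([0,T])$ has no zero;
\item[$(c)$] $M\in C^\infty([0,\infty))$ does not vanish to infinite order at $0$, and $T\le T_0$, where $T_0>0$ depends only on $M$ and $\nu$.
\end{enumerate}
Let $B\subset\R^n$ be a closed ball, $j\in\N$ and $\eta>0$. Then there are real functions $V,y\in C^\infty([0,T]\times\R^n)$, radial about the center of $B$ and supported in $[0,T]\times B$, such that $y$ solves \eqref{eq1},
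\[
\|V\|_{C^j}\le\eta,\qquad\text{and}\qquad y(t,\cdot)\not\equiv0\ \text{ for every }t\in[0,T].
\]
In particular, (UC) fails if $B\subset\Omega\setminus\omega$.
\end{theorem}

The corresponding control system is
\begin{equation}\label{control}
Lz+q(t,x)z=\mathbf 1_\omega u\quad\text{in }(0,T)\times\Omega .
\end{equation}

\begin{corollary}\label{C1}
Let $M$ be as in Theorem \ref{T1}, and suppose that $\omega$ is not dense in $\Omega$. There are a real $q\in C^\infty([0,T]\times\R^n)$, arbitrarily small in any given $C^j$ norm, and two linearly independent sequences $(f_i)$, $(g_i)$ in $C_0^\infty(\Omega)$ with the following property. For every $u\in L^2((0,T)\times\Omega)$, every distributional solution $z\in C([0,T];L^2(\Omega))$ of \eqref{control} satisfies
\begin{equation}\label{invariant}
\int_\Omega z(T)f_i\,dx=\int_\Omega z(0)g_i\,dx\qquad\text{for all }i.
\end{equation}
Thus the states reachable from a given initial state lie in a closed affine subspace of infinite codimension.
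\end{corollary}

\begin{remark}
We comment on these statements.
\begin{enumerate}
\item[$(i)$] If $\omega$ is not dense, then $M\equiv0$ is the only analytic kernel for which (UC) holds with every smooth potential.
\item[$(ii)$] Identity \eqref{invariant} involves no boundary condition. Adding a control on all of $\partial\Omega$ therefore does not help.
\item[$(iii)$] The potential has to depend on time; see Remark \ref{Rflow}.
\item[$(iv)$] The theorem extends to the Stokes system with memory, and so to the Jeffreys model, for $n\ge2$. Apply it in $\R^{n+2}$ with $B$ centered at $0$, write $y=f(t,|x|)$, and restrict $V$ to $\R^n$. The field $v=(x_2,-x_1,0,\dots,0)f(t,|x|)$ on $\R^n$ is smooth, compactly supported and divergence free. Since $\Delta(x_if)=x_i(f_{rr}+\frac{n+1}rf_r)$, it solves $Lv+Vv+\nabla p=0$ with $p=0$.
\end{enumerate}
\end{remark}

Our second theorem shows that (UC) also fails for equations of convolution type with no potential.

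\begin{theorem}\label{T2}
Let $M\in C^\infty([0,T])$ be any real kernel, possibly zero. Let $B$ be a closed ball, $j\in\N$ and $\eta>0$. Then there are real functions $W,y\in C^\infty([0,T]\times\R^n)$, supported in $[0,T]\times B$, such that $y(0,\cdot)\not\equiv0$ and
\begin{equation}\label{eq3}
\partial_ty-\Delta y+\int_0^t\big(M(t-s)+W(t-s,x)\big)y(s,x)\,ds=0 .
\end{equation}
Moreover, $\|W\|_{C^j}\le\eta$, and $|W(t,x)|\le C_\beta\exp(-t^{-\beta})$ for every $\beta\in(0,1)$.
\end{theorem}

Our third theorem is the matching positive result.

\begin{theorem}\label{T3}
Let $V$ be bounded and measurable. Let $N$ be measurable, and suppose that for some $C_0,c_0>0$,
\begin{equation}\label{flat}
|N(t,s,x)|\le C_0e^{-c_0/t},\qquad 0<s<t<T,\ x\in\Omega .
\end{equation}
If $y\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ solves \eqref{eq2} and vanishes in $(0,T)\times\omega$, then $y(0,\cdot)=0$. Consequently, (UC) holds.
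\end{theorem}

\begin{remark}
Two comments on the scope of the results are in order.
\begin{enumerate}
\item[$(i)$] Theorem \ref{T2} with $M=0$ shows that $e^{-c_0/t}$ in \eqref{flat} cannot be replaced by $\exp(-t^{-\beta})$ for any $\beta<1$. Exponential decay conditions on the kernel, tied to a Carleman weight, have been used for null controllability; see for instance \cite{AFS}. In Theorem \ref{T3} the constant $c_0$ is arbitrary.
\item[$(ii)$] We do not classify all smooth kernels $M$ in \eqref{eq1}. The proof of Theorem \ref{T1} applies whenever condition \eqref{H} below holds. Nor do we claim that $V$ comes from linearizing a given nonlinear equation.
\end{enumerate}
\end{remark}

\noindent{\bf Strategy of the proofs.} The proof of Theorem \ref{T1} has three parts.
\begin{itemize}
\item[(s1)] Following \cite{WYZ,WZZ1}, we expand the flow in powers of the memory. This yields solutions of $LY=0$, called \emph{layers}, concentrated within distance $\delta$ of a sphere. During a prescribed time interval, a layer is bounded below on its sphere by a fixed power of $\delta$. Its tails are smaller than every power of $\delta$.
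\item[(s2)] We cut off the tails of each group of layers inside the layers of the two neighboring groups. A layer may change sign, so it can be used only for a limited time. We therefore hand the cut-off error on from one layer to the next.
\item[(s3)] We add infinitely many groups accumulating at $\partial B$, and set $V=-Ly/y$. Gluing solutions along a cascade and dividing by the sum is the classical scheme of Pli\'s and Cohen; see \cite{P} and \cite[Section 13.6]{H}.
\end{itemize}
For Theorem \ref{T2}, the division is carried out after a Laplace transform.

\medskip
\noindent{\bf Novelty.} To our knowledge, the following points are new.
\begin{itemize}
\item[(n1)] Stationary singularities were known to obstruct observability inequalities. Here they produce exact invisible solutions, and so obstruct approximate controllability as well.
\item[(n2)] The relay in (s2) confines the error to the set where $y\ne0$, although the equation is nonlocal in time. This is what gives a real, smooth potential for kernels of arbitrary sign.
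\end{itemize}

\section{Local properties of functions concentrated near a sphere}\label{s3}

For $f\in C_0^\infty((0,\infty))$, $\delta\in(0,1)$ and $r\in[1/2,1]$, put
\[
S_{\delta,r}f:=\delta\,f(-\delta^2\Delta)\sigma_r .
\]
This function is smooth and radial, and it is real if $f$ is real. Let $\ell_{\delta,r}(f)$ denote its value on $\partial B_r$. We also fix a nonzero function $\psi\in C_0^\infty((1,2))$ with $\psi\ge0$.

This section has two results. The first is used in both counterexamples, and the second only in Theorem \ref{T2}.

\begin{proposition}\label{P1}
$(i)$ If $f$ is supported in $[1,2]$, then for all $\alpha$ and $j$,
\[
|\partial^\alpha S_{\delta,r}f(x)|\le C_{\alpha,j}\|f\|_{C^j}\,\delta^{1-n-|\alpha|}\Big(1+\frac{||x|-r|}\delta\Big)^{-j}.
\]
$(ii)$ The functional $\ell_{\delta,r}$ is a positive measure on $(0,\infty)$. For each $f$,
\[
\lim_{\delta\to0}\ell_{\delta,r}(f)=\frac1{2\pi}\int_\R f(\xi^2)\,d\xi\qquad\text{uniformly in }r.
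\]
In particular, the mass of $\ell_{\delta,r}$ on $[1,2]$ is uniformly bounded for small $\delta$.
\end{proposition}

\begin{proposition}\label{P2}
There is a moderate sequence of real functions $\phi_k\in C_0^\infty(\R^n)$, supported in $\{||x|-c_k|\le d_k/2\}$, such that
\[
U_k(z,\cdot):=z(z-\Delta)^{-1}\phi_k
\]
has the following properties as a function of $x$, uniformly for $\re z\ge1$:
\begin{enumerate}
\item[$(i)$] $U_k$ is moderate on $\R^n$;
\item[$(ii)$] $|U_k|\ge c\,\e_k^4$ on $\partial B_{c_k}$ for large $k$, with $c>0$;
\item[$(iii)$] for each $\theta\in(0,1/2)$, the sequence $e^{|z|^\theta}U_k$ is negligible on $\R^n\setminus A_k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $G$ be the inverse Fourier transform of $f(|\xi|^2)$. Then
\begin{equation}\label{conv}
S_{\delta,r}f(x)=\delta^{1-n}\int G\Big(\frac{x-x'}\delta\Big)\,d\sigma_r(x').
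\end{equation}
If $f$ is supported in $[1,2]$, integration by parts gives $|\partial^\alpha G(x)|\le C_{\alpha,j}\|f\|_{C^j}(1+|x|)^{-j}$. This proves $(i)$.

Averaging over $\partial B_r$, we find
\[
\ell_{\delta,r}(f)=\frac{\delta}{(2\pi)^n\sigma_r(\partial B_r)}\int_{\R^n}f(\delta^2|\xi|^2)\,|\mathcal F\sigma_r(\xi)|^2\,d\xi ,
\]
so $\ell_{\delta,r}$ is a positive measure. By \eqref{conv}, $\ell_{\delta,r}(f)$ is also the integral of $G$ over a sphere of radius $r/\delta$ passing through the origin. The function $G$ is radial and rapidly decreasing, and the part of any sphere inside $B_\rho$ has area at most $C\rho^{n-1}$. Hence, as $r/\delta\to\infty$, this integral tends to the integral of $G$ over $\{x_1=0\}$. By Fourier inversion, the latter equals $\frac1{2\pi}\int_\R f(\xi_1^2)\,d\xi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\phi_k$ be $S_{\e_k,c_k}\psi$ times a moderate cut-off function which equals $1$ for $||x|-c_k|\le d_k/4$ and vanishes for $||x|-c_k|\ge d_k/2$. By Proposition \ref{P1}$(i)$, $\phi_k$ is moderate, and each Sobolev norm of $\phi_k-S_{\e_k,c_k}\psi$ is $O(\e_k^j)$ for all $j$. Since $|z/(z+|\xi|^2)|\le1$, the difference
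\[
U_k-S_{\e_k,c_k}f_{k,z},\qquad f_{k,z}(\lambda):=\frac{\e_k^2z}{\e_k^2z+\lambda}\,\psi(\lambda),
\]
is negligible, uniformly in $z$. For $\lambda\ge1$ we have $|\e_k^2z+\lambda|\ge\max\{1,\e_k^2|z|\}$. Thus $f_{k,z}$ is bounded in every $C^j$. Proposition \ref{P1}$(i)$ now gives $(i)$, and also shows that
\begin{equation}\label{tail1}
U_k\text{ is negligible on }\R^n\setminus A_k,\text{ uniformly in }z.
\end{equation}
For $\mu\ge0$ and $\re z\ge1$,
\[
\re\frac z{z+\mu}=\frac{|z|^2+\mu\re z}{|z+\mu|^2}\ge\frac1{(1+\mu)^2}.
\]
Hence $\re f_{k,z}\ge\e_k^4\psi/9$, and $(ii)$ follows from Proposition \ref{P1}$(ii)$.

For $(iii)$, let $\zeta=\xi+i\xi'$ with $|\xi'|\le\sqrt{|z|}/4$. Then
\[
|z+\zeta\cdot\zeta|\ge\frac{|z|+|\xi|^2}{\sqrt2}-2|\xi||\xi'|-|\xi'|^2\ge\frac{|z|+|\xi|^2}3 .
\]
Shifting the Fourier integral, we see that the convolution kernel of $(z-\Delta)^{-n-1}$ is bounded by $Ce^{-\sqrt{|z|}\,|x|/4}$. Write $U_k=z(z-\Delta)^{-n-1}(z-\Delta)^n\phi_k$. Outside $A_k$ this gives
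\[
|\partial^\alpha U_k|\le C_\alpha\e_k^{-C_\alpha}|z|^{n+1}e^{-d_k\sqrt{|z|}/8}.
\]
Taking the geometric mean with \eqref{tail1}, we obtain, for all $j$,
\[
|\partial^\alpha U_k|\le C_{\alpha,j}\,\e_k^{j}\,|z|^{n+1}e^{-d_k\sqrt{|z|}/16}\quad\text{outside }A_k .
\]
Choose $\theta'\in(\theta,1/2)$. By Young's inequality,
\[
|z|^{\theta'}\le\frac{d_k\sqrt{|z|}}{16}+Ck^C\le\frac{d_k\sqrt{|z|}}{16}+\log\frac1{\e_k}+C'.
\]
The last two estimates imply $(iii)$.
\end{proof}

\section{Explicit expression of the flow}\label{s4}

Let $M$ be smooth. Extend it smoothly to an open interval $I\supset[0,T]$; in case $(a)$ of Theorem \ref{T1}, use the analytic extension. For $\lambda\in\R$, let $\Phi(\cdot,\lambda)$ solve
\begin{equation}\label{ode}
\partial_t\Phi+\lambda\Phi+\lambda^\nu M*\Phi=0,\qquad\Phi(0,\lambda)=1 .
\end{equation}
Then $\Phi(t,-\Delta)$ is the flow of $L$ on $\R^n$.

If $\nu=0$, put $R:=0$ and $Q:=M$. If $\nu=1$, let $R$ solve $R+M*R=M$, and put $Q:=-R'$. In both cases set $b:=R(0)$ and
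\begin{gather*}
H_0(u,s):=\sum_{j\ge1}\frac{(-s)^j}{j!}Q^{*j}(u),\qquad
H(\cdot,s):=H_0(\cdot,s)-R-R*H_0(\cdot,s),\\
K(t,s):=e^{bs}H(t-s,s),\qquad h_l(t):=\partial_s^lK(t,0).
\end{gather*}
On compact subintervals of $I$ we have $\|Q^{*j}\|_{C^i}\le C_i^j$, so $H$ is smooth on $I\times\R$. If $M$ is analytic, the series for $H_0$ and the series $R=\sum_{j\ge1}(-1)^{j-1}M^{*j}$ (for $\nu=1$) converge locally uniformly on a convex complex neighborhood of $[0,T]$. After shrinking $I$, the function $H$ is then analytic.

\begin{theorem}\label{Tflow}
For $t\in[0,T]$ and $\lambda\in\R$,
\begin{equation}\label{flow}
\Phi(t,\lambda)=e^{bt}e^{-\lambda t}+\int_0^tK(t,s)e^{-\lambda s}\,ds .
\end{equation}
Moreover, for $i,j,l\in\N$ and $\lambda\ge1$,
\begin{gather}
|\partial_t^j\partial_\lambda^i\Phi(t,\lambda)|\le C_{i,j}\lambda^{j-i},\label{symbol}\\
\Big|\Phi(t,\lambda)-\sum_{i=0}^lh_i(t)\lambda^{-i-1}\Big|\le C_l\big(\lambda^{-l-2}+e^{-\lambda t}\big).\label{expansion}
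\end{gather}
\end{theorem}

\begin{remark}\label{Rflow}
$(i)$ For $\nu=0$ and analytic $M$, this decomposition and the study of the coefficients $h_l$ are due to \cite{WZZ1}. For a Dirac kernel, the same series is the solution formula of \cite{WYZ}. The reduction used for $\nu=1$ is known as MacCamy's trick. We include the short proof.

$(ii)$ Let $V=V(x)$ be bounded. In \eqref{flow} one may replace $\lambda$ by $-\Delta+V$ with Dirichlet conditions. The solution of \eqref{eq1} is then an invertible Volterra transform, in time only, of a solution without memory. Hence (UC) holds in that case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Tflow}]
Put $\mu=\lambda-b$. We first note that
\begin{equation}\label{ode2}
\partial_t\Phi+\mu\Phi+Q*\Phi=-R .
\end{equation}
For $\nu=0$ this is \eqref{ode}. For $\nu=1$, apply to \eqref{ode} the map $f\mapsto f-R*f$, which inverts $f\mapsto f+M*f$. Then use $R*\partial_t\Phi=b\Phi+R'*\Phi-R$.

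Let $E$ solve \eqref{ode2} with right side $0$ and $E(0)=1$, and put $e_\mu(t)=e^{-\mu t}$. Then $E=e_\mu-e_\mu*Q*E$. Since $e_\mu^{*(j+1)}(t)=t^je^{-\mu t}/j!$, iteration gives
\[
E(t)=e^{-\mu t}+\int_0^tH_0(t-s,s)e^{-\mu s}\,ds .
\]
Now $\Phi=E-R*E$, which is \eqref{flow}.

By \eqref{flow}, $\partial_t^j\Phi$ is the sum of $\int_0^t\partial_t^jK(t,s)e^{-\lambda s}ds$ and of terms $c(t)\lambda^{j'}e^{-\lambda t}$, with $c$ smooth and $j'\le j$. Since $(\lambda s)^ie^{-\lambda s}$ is bounded, \eqref{symbol} follows. Integrating by parts $l+1$ times in \eqref{flow} gives \eqref{expansion}.
\end{proof}

For smooth $f$ supported in $[0,T]\times\overline{B_1}$, define
\begin{equation}\label{duhamel}
(\mathcal Gf)(t):=\int_0^t\Phi(t-s,-\Delta)f(s)\,ds .
\end{equation}
Then $L\mathcal Gf=f$. If $f=0$ for $t\le t_1$, then $\mathcal Gf=0$ for $t\le t_1$. By \eqref{flow} we have $|\partial_t^j\Phi|\le C_j(1+\lambda)^j$ for $\lambda\ge0$. Plancherel's theorem and the Sobolev embedding therefore show that $\mathcal G$ maps negligible sequences to negligible sequences. It also preserves real radial functions.

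The terms $h_l(t)\lambda^{-l-1}$ in \eqref{expansion} describe the singularities that stay in place. We need some of them to be present at each time:
\begin{equation}\label{H}
\text{for every }t\in[0,T]\text{ there is }l\in\N\text{ with }h_l(t)\ne0 .
\end{equation}

\begin{lemma}\label{LH}
Each of the assumptions $(a)$, $(b)$, $(c)$ of Theorem \ref{T1} implies \eqref{H}.
\end{lemma}

\begin{proof}
For $\nu=0$ we have $h_1=-M$, which settles case $(b)$.

Put $F_t(u):=H(u,t-u)$. All the numbers $h_l(t)$ vanish if and only if $F_t$ vanishes to infinite order at $u=t$. We show that $F_0$ has finite order at $0$, and that $F_t\not\equiv0$ for $t>0$. This settles $(a)$, because $F_t$ is then analytic. It also settles $(c)$, because some $h_l$ is then nonzero on an interval $[0,T_0]$.

Let $\kappa\in\N$ be the order of vanishing of $M$ at $0$. If $\nu=0$, then
\[
H(u,s)=-sM(u)+O(s^2|u|^{\kappa+1})\quad\text{as }u\to0 .
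\]
So the order of $F_t$ at $0$ is $\kappa$ for $t>0$, and $\kappa+1$ for $t=0$.

If $\nu=1$, then $R$ also has order $\kappa$. For $\kappa\ge1$,
\[
H(u,s)=sR'(u)-R(u)+O(s^2|u|^\kappa+|s||u|^{2\kappa}).
\]
So $F_t$ has order $\kappa-1$ for $t>0$, and $F_0=-(uR)'+O(|u|^{\kappa+2})$ has order $\kappa$. For $\kappa=0$ we have $F_0(0)=-b\ne0$. In this case \eqref{ode} gives $\Phi(t,0)=1$. By \eqref{flow}, $\int_0^tK(t,s)\,ds=1-e^{bt}$, so $F_t\not\equiv0$ for $t>0$.
\end{proof}

Assume \eqref{H}. By compactness, there is an integer $m\ge2$ with the following property. With $\tau:=T/m$, on each of the intervals
\[
I_i:=[(i-1)\tau,(i+1)\tau]\cap[0,T],\qquad i=1,\dots,m,
\]
some coefficient $h_{l_i}$ has no zero. We construct one type of layer for each interval, and one more for very small times.

\begin{proposition}\label{Player}
Assume \eqref{H}. For $0\le i\le m$, $r\in[1/2,1]$ and all small $\delta$, there are real, radial, smooth solutions $Y^i_{\delta,r}$ of $LY=0$ on $[0,T]\times\R^n$ such that, for all $j,\alpha,J$,
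\begin{equation}\label{upper}
|\partial_t^j\partial_x^\alpha Y^i_{\delta,r}|\le C_{j,\alpha,J}\,\delta^{1-n-2j-|\alpha|}\Big(1+\frac{||x|-r|}\delta\Big)^{-J}.
\end{equation}
Moreover, there is $C>0$, independent of $\delta$ and $r$, such that
\begin{equation}\label{lower}
|Y^i_{\delta,r}(t,x)|\ge\delta^C\quad\text{for }|x|=r\text{ and }
\begin{cases}t\in[0,\delta^3]&\text{if }i=0,\\ t\in I_i\cap[\delta,T]&\text{if }i\ge1.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We take
\[
Y^i_{\delta,r}(t):=\Phi(t,-\Delta)S_{\delta,r}f=S_{\delta,r}\big(\Phi(t,\delta^{-2}\,\cdot)f\big),
\]
where $f$ is real, supported in $[1,2]$, and bounded in every $C^J$ uniformly in $\delta$ and $r$. For any such $f$, \eqref{upper} follows from \eqref{symbol} and Proposition \ref{P1}$(i)$. The value on $\partial B_r$ is $\ell_{\delta,r}(\Phi(t,\delta^{-2}\cdot)f)$.

For $i=0$, choose $f=\psi$. By \eqref{symbol} and Proposition \ref{P1}$(ii)$, the value on $\partial B_r$ is $\ell_{\delta,r}(\psi)+O(t\delta^{-2})$. For $t\le\delta^3$ this is bounded below by a positive constant.

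For $i\ge1$, put $l=l_i$. As $\delta\to0$, the Gram matrix $\big(\ell_{\delta,r}(\lambda^{-j-j'-2}\psi)\big)_{0\le j,j'\le l}$ tends to a positive definite matrix, uniformly in $r$. So there is $f=\psi\sum_{j=0}^l\gamma_j\lambda^{-j-1}$, with uniformly bounded real coefficients $\gamma_j$, such that
\[
\ell_{\delta,r}(\lambda^{-j-1}f)=0\quad(0\le j<l),\qquad \ell_{\delta,r}(\lambda^{-l-1}f)=1 .
\]
By \eqref{expansion}, the value on $\partial B_r$ is $h_l(t)\delta^{2l+2}+O(\delta^{2l+4}+e^{-t/\delta^2})$. Since $h_l$ has no zero on $I_i$, this gives \eqref{lower}.
\end{proof}

\section{Proofs of the main results}\label{s5}

A translation and the scaling $(t,x)\mapsto(\rho^2t,\rho x)$ reduce Theorems \ref{T1} and \ref{T2} to the case $B=\overline{B_1}$. The scaling replaces $h_l(t)$ by $\rho^{2l+2}h_l(\rho^2t)$, so it preserves \eqref{H}. Below, $k$ is always assumed to be large.

\subsection{Proof of Theorem \ref{T1}}
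By Lemma \ref{LH}, Proposition \ref{Player} applies. We proceed in four steps.

\step{Step 1. A group of layers in each annulus.}
For $-m\le i\le m$, put $r_{k,i}:=c_k+id_k/(m+1)$, and define
\[
Y_k:=Y^0_{\e_k,\,c_k}+\sum_{1\le|i|\le m}Y^{|i|}_{\e_k^{14},\,r_{k,i}} .
\]
Then $LY_k=0$. The spheres $\partial B_{r_{k,i}}$ are at distance at least $ck^{-2}$ from each other and from $\partial A_k$. By \eqref{upper}, each summand is negligible on the spheres of the other summands, and
\begin{equation}\label{Yk}
Y_k\text{ is moderate on }\R^n\text{ and negligible on }\R^n\setminus A_k .
\end{equation}
Set
\[
J_{k,0}:=[0,\e_k^6],\qquad J_{k,i}:=I_i\cap[\e_k^7,T]\quad(1\le i\le m).
\]
These intervals cover $[0,T]$. By \eqref{scales}, we have $\e_k^6\le\e_{k\pm1}^3$ and $\e_{k\pm1}^{14}\le\e_k^7$. Hence \eqref{lower} bounds $|Y_{k\pm1}|$ from below by a fixed power of $\e_k$ when $t\in J_{k,i}$ and $|x|=r_{k\pm1,\pm i}$. Since $\nabla Y_{k\pm1}$ is moderate, there is $P\ge1$, independent of $k$, such that
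\begin{equation}\label{good}
|Y_{k\pm1}|\ge\e_k^P\quad\text{on}\quad
D_k^\pm:=\bigcup_{i=0}^mJ_{k,i}\times\big\{\,||x|-r_{k\pm1,\pm i}|\le\e_k^P\,\big\}.
\end{equation}
The set $D_k^\pm$ is compact, and its projection to $\R^n$ lies in the interior of $A_{k\pm1}$.

\step{Step 2. Cutting off the tails.}
We construct real radial smooth functions $y_k$ such that
\begin{itemize}
\item[(1)] $y_k$ vanishes for $x\notin A_{k-1}\cup A_k\cup A_{k+1}$;
\item[(2)] $y_k-Y_k$ is negligible on $\R^n$;
\item[(3)] $Ly_k$ is negligible and is supported in $D_k^-\cup D_k^+$.
\end{itemize}
We omit the index $k$ from the auxiliary functions. For $0\le i\le m$, choose a moderate radial cut-off $\chi_i(x)$. It equals $1$ on $\{r_{k-1,-i}\le|x|\le r_{k+1,i}\}$ and is supported within distance $\e_k^P$ of this set. In particular,
\begin{equation}\label{nested}
\chi_0=1\text{ on }A_k,\qquad\chi_{i+1}=1\text{ on }\operatorname{supp}\chi_i .
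\end{equation}
Choose also moderate smooth functions $\vartheta_i(t)$ such that
\[
\vartheta_0=\begin{cases}1,&t\le\e_k^7,\\0,&t\ge\e_k^6,\end{cases}
\qquad
\vartheta_i=\begin{cases}1,&t\le i\tau,\\0,&t\ge(i+1)\tau\end{cases}\quad(1\le i\le m).
\]
Note that $\vartheta_m=1$ on $[0,T]$. With $\mathcal G$ from \eqref{duhamel}, define recursively
\[
v_0:=Y_k,\qquad g_i:=L(\chi_iv_i)-\chi_iLv_i,\qquad v_{i+1}:=-\mathcal G\big((1-\vartheta_i)g_i\big),
\]
and put $y_k:=\sum_{i=0}^m\chi_iv_i$. Property (1) is clear.

Since $\chi_i$ does not depend on time,
\begin{equation}\label{comm}
g_i=-w_i-\nu M*w_i,\qquad w_i:=2\nabla\chi_i\cdot\nabla v_i+v_i\Delta\chi_i .
\end{equation}
Thus $g_i$ vanishes for $x\notin\operatorname{supp}\nabla\chi_i$. By \eqref{Yk} and \eqref{nested}, $g_0$ and $(1-\chi_0)Y_k$ are negligible. The recursion has a fixed finite length, so $v_1,g_1,\dots,v_m,g_m$ are negligible as well. This proves (2).

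For $i\ge1$, \eqref{nested} gives $L(\chi_iv_i)=g_i-(1-\vartheta_{i-1})g_{i-1}$. Also $L(\chi_0v_0)=g_0$. Summing, we obtain
\[
Ly_k=\sum_{i=0}^m\vartheta_ig_i .
\]
By \eqref{duhamel} and \eqref{comm}, $v_1$ and $g_1$ vanish for $t\le\e_k^7$. Likewise, for $i\ge2$, $v_i$ and $g_i$ vanish for $t\le(i-1)\tau$. Hence each $\vartheta_ig_i$ is supported in $J_{k,i}\times\operatorname{supp}\nabla\chi_i$, which lies in $D_k^-\cup D_k^+$. This proves (3).

The first group has no inner neighbor, so we need a variant. Repeat the construction with $\chi_i=1$ on the whole ball $\{|x|\le r_{k+1,i}\}$. This gives functions $\tilde y_k$ that vanish for $x\notin A_1\cup\dots\cup A_{k+1}$ and satisfy (2). Moreover, $L\tilde y_k$ is negligible and supported in $D_k^+$.

\step{Step 3. The solution.}
For a large integer $k_0$, put
\[
y:=a_{k_0}\tilde y_{k_0}+\sum_{k>k_0}a_ky_k .
\]
The sum is locally finite in $B_1$ and vanishes outside $B_1$. The constants in the following estimates do not depend on $k_0$. Let $k\ge k_0$. Only the indices $k-1$, $k$, $k+1$ contribute on $A_k$. By \eqref{scales}, \eqref{Yk} and Step 2,
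\begin{equation}\label{onAk}
a_k^{-1}y-Y_k\quad\text{and}\quad a_k^{-1}Ly\quad\text{are negligible on }A_k .
\end{equation}
Since $Y_k$ is moderate and $a_k=O(\e_k^j)$ for all $j$, every derivative of $y$ tends to $0$ uniformly as $|x|\to1$. Hence $y\in C^\infty([0,T]\times\R^n)$.

By \eqref{good} and \eqref{onAk}, if $k_0$ is large, then
\begin{equation}\label{nonzero}
|a_k^{-1}y|\ge\tfrac12\e_k^{2P}\quad\text{on }D_{k-1}^+\cup D_{k+1}^-,\qquad k\ge k_0 .
\end{equation}
These sets meet every time slice. So $y(t,\cdot)\not\equiv0$ for all $t\in[0,T]$.

\step{Step 4. The potential.}
For $k<k_0$ we have $Ly=0$ on $A_k$. For $k\ge k_0$, the part of the support of $Ly$ over $A_k$ lies in $D_{k-1}^+\cup D_{k+1}^-$. Thus, within $[0,T]\times B_1$, the support of $Ly$ is contained in the open set $\{y\ne0\}$. Define
\[
V:=-\frac{Ly}y\ \text{ where }y\ne0,\qquad V:=0\ \text{ elsewhere}.
\]
Then $V$ is real, radial and smooth in $[0,T]\times B_1$, and $Ly+Vy=0$ everywhere.

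On $A_k$, write $V=-(a_k^{-1}Ly)/(a_k^{-1}y)$. The numerator is negligible. The denominator is moderate and obeys \eqref{nonzero} on the support of the numerator. By the quotient rule, $V$ is negligible on $A_k$. Therefore $V\in C^\infty([0,T]\times\R^n)$, and $\|V\|_{C^j}\le C_j\e_{k_0}$. Taking $k_0$ large proves the theorem. \qed

\subsection{Proof of Corollary \ref{C1}}
Choose pairwise disjoint closed balls $B^i\subset\Omega\setminus\overline\omega$, $i\ge1$. Let $(V^i,y^i)$ be given by Theorem \ref{T1} for $B^i$, with $\|V^i\|_{C^{i+j}}\le2^{-i}\eta$. Then $V:=\sum_iV^i$ is smooth and $\|V\|_{C^j}\le\eta$. Since the balls are disjoint, $Ly^i+Vy^i=0$ for each $i$.

Put $q(t,x):=V(T-t,x)$, $f_i:=y^i(0)$ and $g_i:=y^i(T)$. Each of these two sequences consists of nonzero functions with disjoint supports. Test \eqref{control} with $y^i(T-t,x)$, which has compact support in $\Omega$ and vanishes on $\omega$. Integration by parts and Fubini's theorem give
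\[
\int_\Omega z(T)f_i\,dx-\int_\Omega z(0)g_i\,dx+\int_0^T\!\!\int_\Omega z(t,x)\,(Ly^i+Vy^i)(T-t,x)\,dx\,dt=0 .
\]
This is \eqref{invariant}. \qed

\subsection{Proof of Theorem \ref{T2}}
Here $\nu=0$. Extend $M$ to a smooth function on $[0,\infty)$ with bounded support, and put $p_0:=1+\|M\|_{L^1}$. A hat denotes the Laplace transform in time. For $\re p\ge p_0$, set $z=z(p):=p+\widehat M(p)$. Then $\re z\ge1$ and $|z-p|\le p_0$. For $\lambda\ge0$, Gronwall's inequality gives $|\Phi(t,\lambda)|\le e^{(p_0-1)t}$, and \eqref{ode} gives $\widehat\Phi(p,\lambda)=1/(z+\lambda)$.

\step{Step 1. The solution.}
Let $\phi_k$ and $U_k$ be as in Proposition \ref{P2}. By $(i)$ and $(ii)$ of that proposition, there is $P\ge1$ such that
\[
|U_k|\ge\e_k^P\quad\text{on }E_k:=\{||x|-c_k|\le\e_k^P\},\quad\text{for all }\re z\ge1 .
\]
Fix a large $k_0$. For $k>k_0$, choose a moderate cut-off $\chi_k(x)$ which equals $1$ on $\{c_{k-1}\le|x|\le c_{k+1}\}$ and vanishes outside the union of this set with $E_{k-1}\cup E_{k+1}$. For $k=k_0$, let $\chi_{k_0}$ equal $1$ on $\{|x|\le c_{k_0+1}\}$ and decrease to $0$ within $E_{k_0+1}$, with the same bounds. Put
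\[
y(t):=\sum_{k\ge k_0}a_k\chi_k\,\Phi(t,-\Delta)\phi_k .
\]
The sequence $\chi_k\Phi(t,-\Delta)\phi_k$ is moderate on bounded time intervals. By \eqref{scales}, $y$ is smooth and supported in $\overline{B_1}$. Also $y(0)=\sum_ka_k\phi_k\not\equiv0$.

At each point the sum is finite, so we may transform it term by term. We find $\widehat y=U/z$ and $\widehat{Ly}=-G/z$, where
\[
U:=\sum_{k\ge k_0}a_k\chi_kU_k,\qquad G:=\sum_{k\ge k_0}a_k\big(2\nabla\chi_k\cdot\nabla U_k+U_k\Delta\chi_k\big).
\]

\step{Step 2. The kernel.}
The function $G$ vanishes for $x\notin\bigcup_{k\ge k_0}E_k$. On $E_k$, only the indices $k\pm1$ contribute to $G$. Fix $\theta\in(0,1/2)$. By \eqref{scales} and Proposition \ref{P2}$(iii)$, both $a_k^{-1}U-U_k$ and $e^{|z|^\theta}a_k^{-1}G$ are negligible on $A_k$, uniformly in $z$ and $k_0$. For large $k_0$ it follows that $|a_k^{-1}U|\ge\e_k^P/2$ on $E_k$.

Define $F(p,x):=G/U$ for $x\in\bigcup_{k\ge k_0}E_k$, and $F:=0$ otherwise. This function is holomorphic in $p$ for $\re p>p_0$, and $F(\bar p,x)=\overline{F(p,x)}$. By the quotient rule,
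\begin{equation}\label{Fbound}
|\partial_x^\alpha F(p,x)|\le C_{\alpha,\theta}\,\e_k\,e^{-|p|^\theta},\qquad x\in A_k,\ k\ge k_0 .
\end{equation}
In particular, $F$ is smooth in $x\in\R^n$. Put
\[
W(t,x):=\frac1{2\pi i}\int_{\re p=\gamma}e^{pt}F(p,x)\,dp,\qquad\gamma>p_0 .
\]
By \eqref{Fbound}, $W$ is real, smooth, independent of $\gamma$, and supported in $\overline{B_1}$. Its $C^j$ norm on $[0,T]\times\R^n$ is at most $C_j\e_{k_0}$. Moreover,
\[
|W(t,x)|\le C_\theta\exp(\gamma t-\gamma^\theta/2).
\]
Letting $\gamma\to\infty$ shows that $W=0$ for $t\le0$, so $\widehat W=F$. For small $t>0$, the choice $\gamma=(4t)^{-1/(1-\theta)}$ gives $|W|\le C_\theta\exp(-c\,t^{-\theta/(1-\theta)})$. Since $\theta/(1-\theta)\to1$ as $\theta\to1/2$, the stated decay follows.

Finally, the Laplace transform of $Ly+W*y$ is $(-G+FU)/z=0$. This proves \eqref{eq3}. \qed

\subsection{Proof of Theorem \ref{T3}}
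We claim that there is $r_0>0$ with the following property.
\begin{quote}
If $r\le r_0$, $\overline{B_{3r}(x_0)}\subset\Omega$, and $y=0$ in $(0,T')\times B_r(x_0)$ for some $T'\in(0,T]$, then $y=0$ in $(0,T'/2)\times B_{3r/2}(x_0)$.
\end{quote}
Let $\alpha$ be the function of Lemma \ref{Car1}, and choose $r_0$ with $c_0/r_0^2\ge4\alpha(5/2)$. Rescale $B_r(x_0)$ parabolically to $B_1$, keeping the notation $y$ and $T'$. By \eqref{flat}, the memory term then has $L^2(B_3)$ norm at most $Ce^{-4\alpha(5/2)/t}$ at time $t$. Constants below may depend on $y$ and $r$.

\step{Step 1. The initial datum vanishes in $B_2$.}
Take $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_{5/2}$. Apply Lemma \ref{Car1} to $\chi y$ on $(0,h)$. For small $h$, the potential term is absorbed by the left side. On the support of $\nabla\chi$, the weight is at most $e^{-8\alpha(5/2)/h}$. The memory term contributes at most a constant times the same quantity. Hence
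\[
\int_0^h\!\!\int_{B_2}\exp\Big(-\frac{2h\,\alpha(2)}{t(h-t)}\Big)|y|^2\,dx\,dt\le Ce^{-8\alpha(5/2)/h}.
\]
Choose $\kappa\in(0,1/2)$ with $\alpha(2)<(1-4\kappa^2)\alpha(5/2)$. Then
\[
\int_{|t-h/2|\le\kappa h}\|y(t)\|_{L^2(B_2)}^2\,dt\le Ce^{-c/h}
\]
for some $c>0$. Divide by $h$ and let $h\to0$. Since $y$ is continuous with values in $L^2$, we get $y(0)=0$ in $B_2$.

\step{Step 2. Proof of the claim.}
By Step 1, the extension of $y$ by zero to $t<0$ satisfies
\[
|(\partial_t-\Delta)y|\le C|y|+C\int_0^{\max\{t,0\}}|y(t',x)|\,dt'\quad\text{in }(-T',T')\times B_2 .
\]
By interior regularity, $\partial_ty$ and $\nabla^2y$ are locally square integrable there. Let $\Psi$ and $\varphi=e^{\mu\Psi}$ be as in Lemma \ref{Car2}. Choose a smooth cut-off $\chi(t,x)$ which equals $1$ where $\Psi\ge1/2$ and $0$ where $\Psi\le1/4$. Since $y=0$ for $|x|<1$, Lemma \ref{Car2} applies to $v=\chi y$.

The weight $\varphi$ is nonincreasing in $t\ge0$. As in the method of Bukhgeim and Klibanov \cite{BK}, this gives
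\[
e^{s\varphi(t,x)}\int_0^t|y|\,dt'\le\int_0^te^{s\varphi(t',x)}\big(|v|+|(1-\chi)y|\big)\,dt' .
\]
On the supports of $1-\chi$ and of the derivatives of $\chi$ we have $\varphi\le e^{\mu/2}$. Therefore
\[
s^{3/2}\|e^{s\varphi}v\|_{L^2}\le C\|e^{s\varphi}v\|_{L^2}+C\exp(se^{\mu/2}).
\]
Letting $s\to\infty$, we find $y=0$ where $\Psi>1/2$. This region contains $(0,T'/2)\times B_{3/2}$, which proves the claim.

\step{Step 3. Conclusion.}
Let $Z$ be the set of $x\in\Omega$ such that $y=0$ in $(0,T')\times B_r(x)$ for some $T',r>0$. It is open and contains $\omega$. Let $x\in Z$. Finitely many applications of the claim show that $Z$ contains the ball about $x$ of radius $\min\{r_0,\operatorname{dist}(x,\partial\Omega)/4\}$. Hence $Z$ is closed in $\Omega$, and so $Z=\Omega$. Thus $y(0)=0$. With zero Dirichlet data, the energy estimate and Gronwall's inequality then give $y\equiv0$. \qed

\section{Appendix: two Carleman estimates}\label{s6}

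Both estimates are known, and they are used only for Theorem \ref{T3}.

The first is the estimate of Fursikov and Imanuvilov \cite{FI}, with the dependence on the length of the time interval given in \cite[Lemma 1.3]{FG}. We use it on $B_3$, with observation region $B_1$ and auxiliary function $9-|x|^2$. The large parameter is taken to be a fixed multiple of $h$.

\begin{lemma}\label{Car1}
There are $C>0$ and a continuous, positive, strictly increasing function $\alpha$ on $[0,3]$ with the following property. Let $0<h\le1$, and put $w(t,x)=\exp\big(-\frac{2h\,\alpha(|x|)}{t(h-t)}\big)$. Suppose that $v\in C([0,h];L^2(B_3))\cap L^2(0,h;H_0^1(B_3))$ vanishes for $|x|<1$, and that $(\partial_t-\Delta)v\in L^2$. Then
\[
h^{-3}\int_0^h\!\!\int_{B_3}w|v|^2\,dx\,dt\le C\int_0^h\!\!\int_{B_3}w|(\partial_t-\Delta)v|^2\,dx\,dt .
\]
\end{lemma}

The second is the interior estimate with a regular weight; see \cite[Theorem 3.1]{Y}.

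\begin{lemma}\label{Car2}
Let $T'>0$ and $\Psi(t,x)=4-|x|^2-4(t/T')^2$. There are $\mu,s_0,C>0$ such that, with $\varphi=e^{\mu\Psi}$,
\[
s^{3/2}\|e^{s\varphi}v\|_{L^2}\le C\|e^{s\varphi}(\partial_t-\Delta)v\|_{L^2},\qquad s\ge s_0,
\]
whenever $v$ has compact support in $(-T',T')\times\{1/2<|x|<2\}$ and $v,\partial_tv,\nabla^2v\in L^2$.
\end{lemma}

\end{document}
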